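\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\sD}{\mathsf{D}}
\newcommand{\Df}{\mathsf{D}^{\mathrm{f}}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\GP}{\mathsf{GP}}
\newcommand{\GI}{\mathsf{GI}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\Lt}{\otimes^{\mathrm{L}}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\HH}{\operatorname{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gid}{Gid}
\DeclareMathOperator{\Gpd}{Gpd}
\DeclareMathOperator{\Gfd}{Gfd}
\newcommand{\rGid}[2]{#1\textnormal{-Gid}_{#2}\,}
\newcommand{\rGpd}[2]{#1\textnormal{-Gpd}_{#2}\,}
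\newcommand{\rGfd}[2]{#1\textnormal{-Gfd}_{#2}\,}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Observation}[Lemma]{Observation}
\newtheorem{Example}[Lemma]{Example}

\begin{document}

\title[Semi-dualizing complexes and change of rings]
{Semi-dualizing complexes and change of rings for Gorenstein homological dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holm and J\o rgensen proved that the Gorenstein dimensions relative to a semi-dualizing $A$--module $C$ are the ordinary Gorenstein dimensions over $A\ltimes C$. We extend these dimensions to semi-dualizing complexes, and prove such an equality for every finite $C$--reflexive $A$--algebra.

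For noetherian rings of finite Krull dimension, we then determine all homomorphisms along which finiteness of the dimensions is both preserved and reflected. The modules need not be finitely generated, and the rings need not have dualizing complexes.
\end{abstract}

\maketitle

\section*{Introduction}

Let $C$ be a semi-dualizing module over a commutative noetherian ring $A$. Holm and J\o rgensen attached three homological dimensions to $C$. Their main theorem \cite[Theorem 2.16]{HJ} computes these over the trivial extension: for suitably bounded $A$--complexes $M$,
\begin{equation}\tag{HJ}
\begin{gathered}
\rGid CA M=\Gid_{A\ltimes C}M,\qquad \rGpd CA M=\Gpd_{A\ltimes C}M,\\
\rGfd CA M=\Gfd_{A\ltimes C}M.
\end{gathered}
\end{equation}
They left open how to define either side when $C$ is a semi-dualizing \emph{complex} \cite[Observation 3.2]{HJ}.

We read (HJ) as a statement about restriction of scalars. Given a homomorphism $A\to B$ and semi-dualizing complexes $C$ over $A$ and $C'$ over $B$, when do the $C$--Gorenstein dimensions over $A$ agree with the $C'$--Gorenstein dimensions over $B$?

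The earlier answers are of three kinds. The first kind treats special algebras. Aung \cite{Aung} extended (HJ), for a module $C$, to certain rings of the form $A\oplus C$, including amalgamated duplications. For the ordinary Gorenstein dimensions there are results on Frobenius extensions \cite{Ren,Zhao}, which also cover non-commutative rings, and on quotients by regular elements \cite{BM}.

The second kind treats finitely generated homology. Change of rings along finite homomorphisms goes back to Golod \cite{Golod}, Avramov and Foxby \cite{AF}, and Christensen \cite{Ch}. Liu and Ren \cite{LR} study the finite homomorphisms which preserve and reflect finite $G$--dimension, and Hu, Yang and Zhu \cite{HYZ} develop $G$--dimension over DG rings.

The third kind assumes a dualizing complex. Then finiteness is detected by Auslander and Bass categories, by \cite{CFH} and \cite[Theorem 4.6]{HJ}, and the behaviour of these categories under local homomorphisms is studied in \cite{AF,Ch}. For local rings, completion can replace the dualizing complex in this description \cite{ET1,ET2,CSW}. The transfer theorems in \cite{CSW} concern extension and coextension of scalars.

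Our results need none of these restrictions:
\begin{enumerate}
\item We define the three dimensions for any semi-dualizing complex $C$, even over a DG ring, and for all $M$ in the derived category. They recover those of \cite{HJ} and \cite{Ch} (Propositions \ref{prp:HJ} and \ref{prp:Ch}).
\smallskip
\item If $B$ is a finite $A$--algebra which is $C$--reflexive, and $C'=\RHom_A(B,C)$, then for every $M\in\sD(B)$,
\[ \rGid CA M=\rGid{C'}B M, \]
and likewise for the other two dimensions (Theorem \ref{thm:finite}). In particular (HJ) holds for semi-dualizing complexes, and for all DG modules over $A\ltimes C$ (Corollary \ref{cor:trivial}).
\smallskip
\item Over every commutative noetherian ring, $\rGid CA M$ has a re\-so\-lu\-tion-free description by one condition at each prime (Theorem \ref{thm:local}).
\end{enumerate}
Now let $A\to B$ be any homomorphism of noetherian rings. Say that $C$ and $C'$ are \emph{matched} at a prime $\q$ of $B$ if, after completing at $\q$ and at $\q\cap A$, the Grothendieck dual of $C$ extends to a shift of the Grothendieck dual of $C'$ (Definition \ref{def:match}).
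\begin{enumerate}
\item[(4)] If $C$ and $C'$ are matched at every prime, then the injective and flat dimensions over $A$ and $B$ differ by at most explicit bounds (Theorem \ref{thm:bounds}).
\smallskip
\item[(5)] Suppose that $A$ and $B$ have finite Krull dimension. Then any one of the three dimensions is finite for the same $B$--modules over $A$ and over $B$ \emph{if and only if} $C$ and $C'$ are matched at every prime (Theorem \ref{thm:classification}).
\end{enumerate}
For $C=A$ and $C'=B$, the homomorphisms in (5) are those which are quasi-Gorenstein at every prime in the sense of \cite{AF}.

Section \ref{sec:towers} contains the formal arguments, and Section \ref{sec:dims} gives the definitions and proves (2). The comparison with earlier definitions is in Section \ref{sec:compare}. Section \ref{sec:local} proves (3), which is the main tool for the proofs of (4) and (5) in Section \ref{sec:arbitrary}.

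\medskip\noindent
{\bf Setup and notation.}
A \emph{ring} is commutative, noetherian and non-zero. A \emph{DG ring} is a graded-commutative DG ring $A=\bigoplus_{i\geqslant0}A_i$ such that $\HH_0(A)$ is a ring and $\HH(A)$ is finitely generated over it. Grading is homological, and $\sup M$ and $\inf M$ refer to $\HH(M)$. We call $M$ \emph{right-bounded} if $\inf M>-\infty$ and \emph{left-bounded} if $\sup M<\infty$. The derived category is $\sD(A)$, and $\Df(A)$ consists of the objects whose total homology is finitely generated. Distinguished triangles are written $L\to M\to N$. We put $M^+=\Hom_\BZ(M,\mathbb{Q}/\BZ)$, and $M^{(\Lambda)}$ is a coproduct of copies of $M$.

Throughout, $C\in\Df(A)$ is \emph{semi-dualizing}, that is, the homothety $A\to\RHom_A(C,C)$ is an isomorphism. Set
\[ c=\sup C \quad\text{and}\quad U^*=\RHom_A(U,C). \]
An object $U\in\Df(A)$ is \emph{$C$--reflexive} if $U^*\in\Df(A)$ and the biduality morphism $U\to U^{**}$ is an isomorphism.

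Standard facts on derived categories are taken from \cite{Book,Yek}. In particular, $U\in\Df(A)$ has a right-bounded semi-free resolution with finitely many generators in each degree. So if $V$ is left-bounded, the natural morphisms give
\begin{equation}\tag{E}
\begin{gathered}
\RHom_A(U,V^{(\Lambda)})\simeq\RHom_A(U,V)^{(\Lambda)},\\
U\Lt_AV^+\simeq\RHom_A(U,V)^+.
\end{gathered}
\end{equation}
Biduality and evaluation are induced by natural chain maps once a resolution of the fixed argument is chosen. Their cones are therefore exact functors.

\section{A few results about towers}\label{sec:towers}

This section is formal. It adapts to triangulated categories the closure properties in \cite[Proposition 5.1]{AR} and the stability theorem of \cite{SSW}.

Let $\sT$ be a triangulated category and $\sX$ an additive subcategory with $\Hom(X,\Sigma^jX')=0$ for $X,X'\in\sX$ and $j>0$. Let $s\colon\sT\to\BZ\cup\{\pm\infty\}$ be an isomorphism invariant function such that
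\[ s(\Sigma M)=s(M)+1,\qquad s(M\oplus N)=\max\{s(M),s(N)\}, \]
and $s(M)\leqslant\max\{s(L),s(N)\}$ for each triangle $L\to M\to N$. Assume that $s\leqslant c$ on $\sX$ for an integer $c$. Put
\[ {}^\perp\sX=\{M\mid \Hom(M,\Sigma^jX)=0\text{ for all }X\in\sX\text{ and }j>0\}. \]

\begin{Observation}\label{obs:basic}
(a) Let $M\to X\to M'$ be a triangle with $M\in{}^\perp\sX$ and $X\in\sX$. By the long exact sequence, $M'\in{}^\perp\sX$ if and only if $M\to X$ is a \emph{preenvelope}, meaning that every morphism from $M$ to an object of $\sX$ factors through it.

(b) Let $M^i\to Y^i\to M^{i+1}$, for $i\geqslant0$, be triangles with $s(Y^i)\leqslant c$ and $\sigma=\sup_is(M^i)<\infty$. Rotating them gives $\sigma\leqslant\max\{\sigma-1,c\}$. Hence $\sigma\leqslant c$.
\end{Observation}

\begin{Definition}\label{def:tower}
For a class $\sY$ of objects, a \emph{$\sY$--tower} of $M$ is a sequence of triangles $M^i\to Y^i\to M^{i+1}$, for $i\geqslant0$, such that
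\[ M^0=M,\qquad Y^i\in\sY,\qquad M^i\in{}^\perp\sX,\qquad \sup\nolimits_is(M^i)<\infty. \]
Let $\sG$ be the class of objects with an $\sX$--tower, and set
\[ \delta(M)=\inf\{n\in\BZ\mid\Sigma^{-n}M\in\sG\}. \]
\end{Definition}

Membership of $\sG$ will be checked by the following evident principle.
\begin{enumerate}
\item[(T)] Let $\sH\subseteq{}^\perp\sX$ be a class on which $s$ is bounded above. If each $M\in\sH$ lies in a triangle $M\to X\to M'$ with $X\in\sX$ and $M'\in\sH$, then $\sH\subseteq\sG$.
\end{enumerate}

\begin{Lemma}\label{lem:closure}
The class $\sG$ has these properties:
\begin{enumerate}
\item $\sX\subseteq\sG$, $\ \Sigma^{-1}\sG\subseteq\sG$, and $s\leqslant c$ on $\sG$.
\item $\sG$ is closed under extensions.
\item Every object with a $\sG$--tower is in $\sG$.
\item $\sG$ is closed under direct summands.
\item If $L\to M\to N$ is a triangle with $L,M\in\sG$ and $N\in{}^\perp\sX$, then $N\in\sG$.
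\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Use the triangles $X\to X\to0$ and $\Sigma^{-1}M\to0\to M$, and Observation \ref{obs:basic}(b).

(2) Let $\sH$ consist of the middle terms of triangles $L\to M\to N$ with $L,N\in\sG$. Then $\sH\subseteq{}^\perp\sX$ and $s\leqslant c$ on $\sH$. Let $L\to X\to L'$ and $N\to Y\to N'$ begin $\sX$--towers. The composite $\Sigma^{-1}N\to L\to X$ is zero since $N\in{}^\perp\sX$. So $\Sigma^{-1}N\to L$ and $0\colon\Sigma^{-1}Y\to X$ are opposite sides of a commutative square. The $3\times3$ lemma \cite[1.1.11]{BBD} gives triangles $M\to X\oplus Y\to M'$ and $L'\to M'\to N'$. Thus $M'\in\sH$, and (T) applies.

(3) Let $\sH$ consist of the objects with a $\sG$--tower. By Observation \ref{obs:basic}(b), $s\leqslant c$ on $\sH$. Let $M^i\to G^i\to M^{i+1}$ be a $\sG$--tower of $M$, and choose a triangle $G^0\to X\to G'$ with $X\in\sX$ and $G'\in\sG$. The octahedral axiom for $M\to G^0\to X$ gives triangles
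\[ M\to X\to M' \quad\text{and}\quad M^1\to M'\to G'. \]
The second shows that $M'\in{}^\perp\sX$ and $s(M')\leqslant c$. The octahedral axiom for $\Sigma^{-1}G'\to M^1\to G^1$ gives triangles
\[ G^1\to G''\to G' \quad\text{and}\quad M'\to G''\to M^2. \]
Here $G''\in\sG$ by (2). The last triangle, followed by the tower of $M^2$, is a $\sG$--tower of $M'$. So (T) applies.

(4) If $M\oplus N\in\sG$, alternate the triangles $M\to M\oplus N\to N$ and $N\to M\oplus N\to M$, and use (3).

(5) Let $L\to X\to L'$ begin an $\sX$--tower. The composite $\Sigma^{-1}N\to L\to X$ is zero, so the octahedral axiom gives a triangle $M\to X\oplus N\to L'$. Now use (2) and (4).
\end{proof}

\begin{Proposition}\label{prp:delta}
The objects with $\delta(M)<\infty$ form a thick subcategory. For such an object,
\[ \delta(M)=\sup\{j\mid\Hom(M,\Sigma^jX)\neq0\text{ for some }X\in\sX\}. \]
\end{Proposition}

\begin{proof}
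The first claim follows from Lemma \ref{lem:closure}(1), (2) and (4). The inequality ``$\geqslant$'' holds since $\sG\subseteq{}^\perp\sX$. For ``$\leqslant$'' it suffices, by descending induction, to show that $N\in{}^\perp\sX$ and $\Sigma^{-1}N\in\sG$ imply $N\in\sG$. This is Lemma \ref{lem:closure}(5) for the triangle $\Sigma^{-1}N\to0\to N$.
\end{proof}

\section{$C$--Gorenstein dimensions and finite change of rings}\label{sec:dims}

In this section $A$ is a DG ring. Let $\sP_C$ consist of the direct summands of the objects $C^{(\Lambda)}$, and $\sI_C$ of the direct summands of the objects $(C^{(\Lambda)})^+$.

\begin{Lemma}\label{lem:calc}
For $U\in\Df(A)$ and non-empty sets $\Lambda,\Gamma$, both
\[ \RHom_A(U^{(\Lambda)},C^{(\Gamma)})\quad\text{and}\quad\RHom_A\big((C^{(\Gamma)})^+,(U^{(\Lambda)})^+\big) \]
have infimum equal to $\inf U^*$.
\end{Lemma}

\begin{proof}
By (E) and adjointness, they are products of copies of $(U^*)^{(\Gamma)}$ and of $((U^*)^{(\Gamma)})^{++}$, respectively.
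\end{proof}

Taking $U=C$, we see that Section \ref{sec:towers} applies both to $(\sD(A),\sP_C,\sup)$ and to $(\sD(A)^{\mathrm{op}},\sI_C,-\inf)$, with $c=\sup C$.

\begin{Definition}\label{def:dims}
We denote the resulting classes $\sG$ by $\GP_C$ and $\GI_C$. Thus $M\in\GP_C$ if there are triangles
\[ M^i\to X^i\to M^{i+1}\qquad(i\geqslant0,\ M^0=M,\ X^i\in\sP_C) \]
with $\sup M^i$ bounded above and $\inf\RHom_A(M^i,X)\geqslant0$ for all $X\in\sP_C$. Dually, $M\in\GI_C$ if there are triangles
\[ M_{i+1}\to X_i\to M_i\qquad(i\geqslant0,\ M_0=M,\ X_i\in\sI_C) \]
with $\inf M_i$ bounded below and $\inf\RHom_A(X,M_i)\geqslant0$ for all $X\in\sI_C$. We abbreviate the last condition to $M_i\in\sI_C^\perp$, and call the dual of a preenvelope a \emph{precover}. For $M\in\sD(A)$, define
\begin{align*}
\rGpd CA M&=\inf\{n\mid\Sigma^{-n}M\in\GP_C\},\\
\rGid CA M&=\inf\{n\mid\Sigma^{n}M\in\GI_C\},\\
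\rGfd CA M&=\rGid CA M^+.
\end{align*}
For $C=A$ we write $\Gpd_A$, $\Gid_A$ and $\Gfd_A$.
\end{Definition}

Replacing $C$ by $\Sigma^mC$ lowers each dimension by $m$. Also, $\GI_C$ is closed under products, because $\inf M_i\geqslant-c$ in every tower.

\begin{Lemma}\label{lem:reflexive}
If $U$ is $C$--reflexive, then $\rGpd CA U^{(\Lambda)}$ and $\rGfd CA U^{(\Lambda)}$ are at most $-\inf U^*$, for every set $\Lambda$.
\end{Lemma}

\begin{proof}
After a shift, it suffices to show that both are at most $0$ when $\inf U^*\geqslant0$. Starting from $N_0=U^*$, choose triangles $N_{i+1}\to A^{n_i}\to N_i$ whose second morphism is surjective on $\HH_0$. Inductively, $N_i$ is $C$--reflexive and $\inf N_i\geqslant0$. Put $U^i=N_i^*$. Then $U^0\simeq U$, $\ \sup U^i\leqslant c$, and $(U^i)^*\simeq N_i$. There are triangles $U^i\to C^{n_i}\to U^{i+1}$. By Lemma \ref{lem:calc}, the functors $(-)^{(\Lambda)}$ and $((-)^{(\Lambda)})^+$ turn them into the required towers.
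\end{proof}

A homomorphism of DG rings $A\to B$ is \emph{finite} if $B\in\Df(A)$.

\begin{Theorem}\label{thm:finite}
Let $A\to B$ be a finite homomorphism of DG rings such that $B$ is $C$--reflexive. Then $C'=\RHom_A(B,C)$ is semi-dualizing over $B$, and for every $M\in\sD(B)$,
\begin{align*}
\rGid CA M&=\rGid{C'}B M,\\
\rGpd CA M&=\rGpd{C'}B M,\\
\rGfd CA M&=\rGfd{C'}B M.
\end{align*}
\end{Theorem}

\begin{proof}
We have $C'\in\Df(B)$, and adjointness identifies the homothety $B\to\RHom_B(C',C')$ with $B\to B^{**}$. So $C'$ is semi-dualizing. The third equality follows from the first. We prove the first two together.

\medskip\noindent
\textsc{Step} 1: In the projective case, put $\sX_A=\sP_C$ and $\sX_B=\sP_{C'}$, and let $\rho=\RHom_A(B,-)$. In the injective case, work in the opposite categories with $\sX_A=\sI_C$ and $\sX_B=\sI_{C'}$, and let $\rho=B\Lt_A-$. In both cases $\rho$ is right adjoint to restriction of scalars, and restriction preserves $s$. Write $\sG_A$ and $\sG_B$ for the classes in Definition \ref{def:tower}.

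By (E) there are isomorphisms in $\sD(B)$,
\[ \RHom_A(B,C^{(\Lambda)})\simeq C'^{(\Lambda)}\quad\text{and}\quad B\Lt_A(C^{(\Lambda)})^+\simeq(C'^{(\Lambda)})^+. \]
So $\sX_B$ consists of the direct summands of objects $\rho X$ with $X\in\sX_A$. By adjointness, for $M\in\sD(B)$,
\begin{equation}\tag{$*$}
M\in{}^\perp\sX_B\iff M\in{}^\perp\sX_A.
\end{equation}
Over $A$, the object $C'=B^*$ is $C$--reflexive with $\inf(C')^*=\inf B\geqslant0$. Lemmas \ref{lem:reflexive} and \ref{lem:closure}(4) therefore give
\begin{equation}\tag{$**$}
\sX_B\subseteq\sG_A.
\end{equation}

\noindent
\textsc{Step} 2: Let $M\in\sG_B$. By $(*)$ and $(**)$, an $\sX_B$--tower of $M$ restricts to a $\sG_A$--tower. Hence $M\in\sG_A$ by Lemma \ref{lem:closure}(3).

\medskip\noindent
\textsc{Step} 3: Let $\sH$ be the class of objects over $B$ whose restriction is in $\sG_A$. Then $s\leqslant c$ on $\sH$, and $\sH\subseteq{}^\perp\sX_B$ by $(*)$. Given $M\in\sH$, let $u\colon M\to X$ be the first morphism of an $\sX_A$--tower. It is an $\sX_A$--preenvelope. Complete its adjoint to a triangle over $B$,
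\[ M\xrightarrow{\,u'\,}\rho X\longrightarrow M'. \]
A morphism $M\to\rho Y$ with $Y\in\sX_A$ is adjoint to a morphism of the form $gu$, so it equals $\rho(g)u'$. Hence $u'$ is an $\sX_B$--preenvelope. Observation \ref{obs:basic}(a) and $(*)$ give $M'\in{}^\perp\sX_A$. Since $M$ and $\rho X$ are in $\sG_A$, so is $M'$, by Lemma \ref{lem:closure}(5). Thus $M'\in\sH$, and (T) yields $\sH\subseteq\sG_B$.

Applying Steps 2 and 3 to all shifts of $M$ completes the proof.
\end{proof}

After a shift and a truncation we may assume $C_i=0$ for $i<0$. Then $A\ltimes C$, which is $A\oplus C$ with $C\cdot C=0$, is a DG ring. J\o rgensen \cite{Jor} used it to recognize dualizing complexes.

\begin{Corollary}\label{cor:trivial}
If $C_i=0$ for $i<0$, then the three equalities \textnormal{(HJ)} hold for every DG module $M$ over $A\ltimes C$. In particular, they hold for every $M\in\sD(A)$, viewed over $A\ltimes C$ through the projection onto $A$.
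\end{Corollary}

\begin{proof}
Over $A$, the DG ring $B=A\ltimes C$ is $A\oplus C$, so it is $C$--reflexive. The projection $B\to C$ is adjoint to a morphism $B\to\RHom_A(B,C)$ in $\sD(B)$. Over $A$, this is the direct sum of the homothety $A\to C^*$ and the isomorphism $C\to A^*$. So $C'\simeq B$.
\end{proof}

\begin{Corollary}
If $A\to B$ is finite and $\RHom_A(B,A)\simeq\Sigma^{-g}B$ in $\sD(B)$, then $\Gid_AM=\Gid_BM+g$ for all $M\in\sD(B)$. The same formula holds for $\Gpd$ and $\Gfd$.
\end{Corollary}

\begin{proof}
The biduality morphism of $B$ is the homothety of $\Sigma^{-g}B$, so $B$ is $A$--reflexive.
\end{proof}

\section{Comparison with the earlier dimensions}\label{sec:compare}

From now on $A$ is a ring.

\begin{Observation}\label{obs:PI}
Let $P$ be a projective and $I$ an injective module. Then $P$ is a summand of some $A^{(\Lambda)}$, and $I$ is a summand of some $(A^{(\Lambda)})^+$. So (E) gives $\RHom_A(C,C\otimes_AP)\simeq P$ and $C\Lt_A\RHom_A(C,I)\simeq I$. Hence $C\otimes_A-$ is fully faithful on projective modules, and $\RHom_A(C,-)$ is fully faithful on injective modules. Splitting idempotents, we get
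\[ \sP_C=\{C\otimes_AP\mid P\text{ projective}\},\quad \sI_C=\{\RHom_A(C,I)\mid I\text{ injective}\}. \]
\end{Observation}

Suppose that $C$ is a module. In \cite[Definition 2.7]{HJ}, a module $M$ is called \emph{$C$--Gorenstein projective} if $\Ext^{\geqslant1}_A(M,\sP_C)=0$ and there is an exact sequence $0\to M\to X^0\to X^1\to\cdots$, with $X^i\in\sP_C$, which $\Hom_A(-,X)$ leaves exact for all $X\in\sP_C$. The injective notion is dual, and the dimensions are defined by resolutions.

\begin{Proposition}\label{prp:HJ}
If $C$ is a module, then Definition \ref{def:dims} agrees with \cite[Definition 2.9]{HJ} on the complexes considered there: right-bounded ones for the projective and flat dimensions, and left-bounded ones for the injective dimension.
\end{Proposition}

\begin{proof}
By Observation \ref{obs:basic}(a), the sequence attached to a $C$--Gorenstein projective module breaks up into a $\sP_C$--tower. Conversely, consider a $\sP_C$--tower of a module. We have $\sup M^i\leqslant c=0$, and $\inf M^i\geqslant0$ by induction. So the triangles are short exact sequences of modules, and they splice to a sequence as required. Thus the modules in $\GP_C$ are the $C$--Gorenstein projective ones. They include the projective modules, by Lemma \ref{lem:reflexive} with $U=A$.

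A bounded complex of such modules which vanishes in degrees above $n$ lies in $\Sigma^n\GP_C$, by Lemma \ref{lem:closure}(1) and (2). Conversely, let $M\in\Sigma^n\GP_C$ be right-bounded, with a right-bounded projective resolution $P$. As $\sup M\leqslant n$, it is isomorphic to the soft truncation $0\to Z\to P_{n-1}\to\cdots$. There is a triangle
\[ \Sigma^{-n}M\to Z\to\Sigma^{1-n}P_{<n} \]
with outer terms in $\GP_C$. So $Z\in\GP_C$, and the truncation is a $C$--Gorenstein projective resolution which vanishes above degree $n$.

The injective case is dual. Finally, the flat dimension of \cite{HJ} is the injective dimension of $\Hom_A(M,A^+)\cong M^+$, by \cite[Proposition 2.1 and Theorem 2.16]{HJ}.
\end{proof}

In particular, $C=A$ gives the usual Gorenstein dimensions, and Corollary \ref{cor:trivial} contains \cite[Theorem 2.16]{HJ}.

Christensen's dimension \cite[(3.11)]{Ch} of $U\in\Df(A)$ is $\inf C-\inf U^*$ if $U$ is $C$--reflexive, and $\infty$ otherwise. We recover it up to the constant $\inf C$.

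\begin{Proposition}\label{prp:Ch}
For $U\in\Df(A)$, both $\rGpd CA U$ and $\rGfd CA U$ equal $-\inf U^*$ if $U$ is $C$--reflexive, and both are infinite otherwise.
\end{Proposition}

\begin{proof}
Let $\delta$ be either dimension. If $\delta(U)<\infty$, then $\delta(U)=-\inf U^*$ by Proposition \ref{prp:delta} and Lemma \ref{lem:calc}. In view of Lemma \ref{lem:reflexive}, it remains to show that $\delta(U)\leqslant0$ forces $U$ to be $C$--reflexive.

In this case $U^*\in\Df(A)$ and $\inf U^*\geqslant0$. A morphism $A^n\to U^*$ which is surjective on $\HH_0$ is the dual of a morphism $U\to C^n$. Its cone $U^1\in\Df(A)$ has $\delta(U^1)<\infty$ and $\inf(U^1)^*\geqslant0$, so $\delta(U^1)\leqslant0$. Iteration gives triangles $U^i\to C^{n_i}\to U^{i+1}$, with $U^0=U$, in which $\sup U^i$ and $\sup(U^i)^{**}$ are at most $c$. The cones $Z^i$ of the biduality morphisms of the $U^i$ satisfy $\sup Z^i\leqslant c+1$ and $Z^i\simeq\Sigma^iZ^0$. Hence $Z^0\simeq0$.
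\end{proof}

\begin{Remark}
For rings, the reflexivity hypothesis in Theorem \ref{thm:finite} is thus necessary, whichever semi-dualizing complex $C'$ one chooses over $B$. Indeed, $\rGpd{C'}B B$ is always finite.
\end{Remark}

The next result is known for the usual dimensions; see \cite{Holm,ET1}. For those, the first inequality has recently been obtained without the hypothesis on $\dim A$ \cite{HLZ}.

\begin{Proposition}\label{prp:fdpd}
If $d=\dim A$ is finite, then for all $M\in\sD(A)$,
\[ \rGfd CA M\leqslant\rGpd CA M\leqslant\rGfd CA M+d. \]
\end{Proposition}

\begin{proof}
Flat modules have projective dimension at most $d$ \cite{Jensen,RG}. For $X=\RHom_A(C,I)\in\sI_C$, the module $I^+$ is flat, and
\begin{equation}\tag{$\dagger$}
X^+\simeq C\otimes_AI^+,\qquad \RHom_A(X,N^+)\simeq\RHom_A(N,X^+)
\end{equation}
for every $N$. So $X^+$ is an iterated extension of objects of $\Sigma^j\sP_C$ with $0\leqslant j\leqslant d$. Hence $N\in{}^\perp\sP_C$ implies $N^+\in\sI_C^\perp$, and $(-)^+$ carries $\sP_C$--towers to $\sI_C$--towers. This proves the first inequality.

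For the second, suppose $M^+\in\GI_C$. Let $F=F^0$ be flat, and form the exact sequences of flat modules $0\to F^j\to(F^j)^{++}\to F^{j+1}\to0$. Since $\Ext_A^1(F^{d+1},F^d)\cong\Ext_A^{d+1}(F^{d+1},F)=0$, the module $F^d$ is a summand of $(F^d)^{++}$. So $F$ has a coresolution of length $d$ by summands of modules $I^+$ with $I$ injective. Now $(\dagger)$ gives $\inf\RHom_A(M,C\otimes_AF)\geqslant-d$. In particular, $\Sigma^{-d}M\in{}^\perp\sP_C$.

Take an $\sI_C$--precover $X\to M^+$, and complete its adjoint to a triangle $M\to X^+\to M^1$. The precover factors through $X^{++}\to M^+$, and $X^{++}\in\sI_C$, so the latter morphism is also a precover. By Observation \ref{obs:basic}(a) and Lemma \ref{lem:closure}(5), $(M^1)^+\in\GI_C$. Iterating gives triangles $M^i\to X_i^+\to M^{i+1}$ with $\sup M^i\leqslant c$, with $\Sigma^{-d}M^i\in{}^\perp\sP_C$, and with $\Sigma^{-d}X_i^+\in\GP_C$. By Lemma \ref{lem:closure}(3), $\Sigma^{-d}M\in\GP_C$.
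\end{proof}

\section{An interpretation via local Bass conditions}\label{sec:local}

We now describe $\rGid CA M$ without towers. For $\p\in\Spec A$, let $K(\p)$ be the Koszul complex over $A$ on a finite set of generators of $\p$, and put
\[ M(\p)=K(\p)\otimes_A\RHom_A(A_\p,M),\qquad w_\p(M)=\inf M(\p). \]
A complex is \emph{$\p$--local} if the elements outside $\p$ act invertibly on its homology. It is \emph{$\p$--torsion} if each homology class is killed by a power of $\p$. A $\p$--torsion complex $N$ is zero if $K(\p)\otimes_AN\simeq0$. We also use that, for every $N\in\sD(A)$,
\begin{equation}\tag{W}
\inf\big(K(\p)\otimes_AN\big)=\inf\RHom_A(\RG_\p A,N);
\end{equation}
see \cite[Theorem 4.1]{FI}. The proof of the next lemma is the argument of Eklof's lemma.

\begin{Lemma}\label{lem:width}
For every $M\in\sD(A)$ and every prime $\p$:
\begin{enumerate}
\item $\inf M\geqslant\inf\{w_\q(M)\mid\q\in\Spec A\}$.
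\item $w_\p(M)\geqslant\min\big\{\inf M,\ \inf_{\q\supsetneq\p}w_\q(M)-1\big\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By adjointness and (W) over $A_\p$, we have $\inf\RHom_A(\RG_\p A_\p,M)=w_\p(M)$. We claim that for each specialization closed set $Z\subseteq\Spec A$,
\begin{equation}\tag{$*$}
\inf\RHom_A(\RG_ZA,M)\geqslant w:=\inf\{w_\q(M)\mid\q\in Z\}.
\end{equation}
As $A$ is noetherian, we can well-order $Z=\{\q_\alpha\}$ so that $\q_\beta\supsetneq\q_\alpha$ implies $\beta<\alpha$. Let $I$ be an injective resolution of $A$. Let $I^\alpha$ be the subcomplex of elements with support in the specialization closed set $\{\q_\beta\mid\beta<\alpha\}$. This is a continuous filtration of $\Gamma_ZI$. By Matlis' structure theorem, $I^{\alpha+1}/I^\alpha\cong\Gamma_{\q_\alpha}I_{\q_\alpha}$.

Let $J$ be a semi-injective resolution of $M$. The restriction map
\[ \Hom_A(I^{\alpha+1},J)\to\Hom_A(I^\alpha,J) \]
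is surjective, and its kernel has no homology in degrees below $w$. Given a cycle $f\in\Hom_A(\Gamma_ZI,J)$ of degree below $w$, we construct compatible maps $h_\alpha$ with $\partial h_\alpha=f|I^\alpha$. At limit ordinals, take the union. At a successor, extend $h_\alpha$ to a map $h$ on $I^{\alpha+1}$. Then $f|I^{\alpha+1}-\partial h$ is a cycle in the kernel, so it equals $\partial h'$ for some $h'$ in the kernel. Put $h_{\alpha+1}=h+h'$. Thus $f$ is a boundary, and $(*)$ holds.

Part (1) is $(*)$ for $Z=\Spec A$. For (2), take $Z=\{\q\mid\q\supsetneq\p\}$. The triangle $\RG_ZA\to\RG_\p A\to\RG_\p A_\p$ induces a triangle
\[ \RHom_A(\RG_\p A_\p,M)\to\RHom_A(\RG_\p A,M)\to\RHom_A(\RG_ZA,M). \]
The middle term has infimum at least $\inf M$ by (W), and $(*)$ bounds the last term.
\end{proof}

\begin{Definition}
For $U,N\in\sD(A)$, let $\Phi^A_U(N)$ be the cone of the evaluation morphism
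\[ U\Lt_A\RHom_A(U,N)\longrightarrow N. \]
For a prime $\p$, put $W_\p=\RHom_A(C,E_A(A/\p))$.
\end{Definition}

The functor $\Phi^A_U$ commutes with tensoring by a Koszul complex. The complex $W_\p$ is $\p$--local and $\p$--torsion, and $\inf W_\p\geqslant-c$. By adjointness,
\[ \RHom_A(W_\p,M(\p))\simeq K(\p)\otimes_A\RHom_A(W_\p,M). \]
As $\RG_\p W_\p\simeq W_\p$, formula (W) gives
\begin{equation}\tag{W$'$}
\inf\RHom_A(W_\p,M(\p))=\inf\RHom_A(W_\p,M).
\end{equation}

The vanishing of $\Phi_U^A$ is the condition which defines a Bass category. In the next theorem, the complexes $W_\p$ take over the role played by the Grothendieck dual of $C$ in \cite[Theorem 4.6]{HJ}.

\begin{Theorem}\label{thm:local}
Let $A$ be any ring, and let $M\in\sD(A)$ and $n\in\BZ$. Then $\rGid CA M\leqslant n$ if and only if, for every prime $\p$,
\[ \inf\RHom_A(W_\p,M)\geqslant-n\quad\text{and}\quad\Phi^A_{W_\p}(M(\p))\simeq0. \]
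\end{Theorem}

\begin{proof}
We may assume $n=0$. Write $\Phi_\p=\Phi^A_{W_\p}$.

\medskip\noindent
\textsc{Step} 1: The functor $\RHom_A(C,-)$ commutes with direct sums of modules. By Observation \ref{obs:PI} and Matlis' theorem, $\sI_C$ therefore consists of the coproducts of complexes $W_\p$. So the first condition, taken for all $\p$, says that $M\in\sI_C^\perp$. Moreover, every $M$ has an $\sI_C$--precover, namely the coproduct of all morphisms $W_\p\to M$.

\medskip\noindent
\textsc{Step} 2: We show that each $X=\RHom_A(C,I)\in\sI_C$ satisfies
\[ w_\p(X)\geqslant-c\quad\text{and}\quad\Phi_\p(X(\p))\simeq0. \]
We have $X(\p)\simeq\RHom_A(C,I(\p))$, where $I(\p)=K(\p)\otimes_A\Hom_A(A_\p,I)$ is a bounded complex of injective $A_\p$--modules in non-negative degrees. This gives the inequality. Since $I(\p)$ has $\p$--torsion homology, it is quasi-isomorphic to its subcomplex $\Gamma_\p I(\p)$. The terms of that complex have the form $E^{(\Lambda)}$ with $E=E_A(A/\p)$. So it suffices to prove $\Phi_\p(W_\p^{(\Lambda)})\simeq0$.

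Consider the canonical morphism
\begin{align*}
\eta\colon A_\p^{(\Lambda)}\longrightarrow\RHom_A(W_\p,W_\p^{(\Lambda)})&\simeq\RHom_A(C\Lt_AW_\p,E^{(\Lambda)})\\
&\simeq\Hom_A(E,E^{(\Lambda)}).
\end{align*}
It is the $\p$--adic completion map of $A_\p^{(\Lambda)}$; see \cite[Theorem 3.4.1]{EJ}. This is a map of flat $A_\p$--modules which is bijective modulo $\p$, so $k(\p)\Lt_A\eta$ is an isomorphism. Since $W_\p$ is in the localizing subcategory generated by $k(\p)$, also $W_\p\Lt_A\eta$ is an isomorphism. The evaluation morphism is left inverse to it, and hence is an isomorphism too.

\medskip\noindent
\textsc{Step} 3: ``If''. Let $\sH$ be the class of complexes satisfying both conditions for all $\p$. For $M\in\sH$ we have $M(\p)\simeq W_\p\Lt_A\RHom_A(W_\p,M(\p))$, so $w_\p(M)\geqslant-c$ by (W$'$). Lemma \ref{lem:width}(1) gives $\inf M\geqslant-c$.

Complete a precover to a triangle $M'\to X\to M$. Then $M'\in\sI_C^\perp$ by Observation \ref{obs:basic}(a), and $\Phi_\p(M'(\p))\simeq0$ by Step 2. So $M'\in\sH$, and (T) gives $\sH\subseteq\GI_C$.

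\medskip\noindent
\textsc{Step} 4: ``Only if''. Let $M_{i+1}\to X_i\to M_i$ be a tower of $M$, so that $\inf M_i\geqslant-c$. We claim that
\begin{equation}\tag{$\natural$}
w_\p(M_i)\geqslant-c\quad\text{for all $i$ and all $\p$.}
\end{equation}
Otherwise, choose $\p$ maximal among the primes for which this fails for some $i$. Lemma \ref{lem:width}(2) gives $w_\p(M_i)\geqslant-c-1$ for all $i$. By Step 2, Observation \ref{obs:basic}(b) applies to the triangles $M_{i+1}(\p)\to X_i(\p)\to M_i(\p)$. It improves the bound to $-c$, a contradiction.

By $(\natural)$ and (W$'$), both the source and the target of the evaluation morphism for $M_i(\p)$ have infimum at least $-c$. Hence $\inf\Phi_\p(M_i(\p))\geqslant-c$. By Step 2, $\Phi_\p(M(\p))\simeq\Sigma^i\Phi_\p(M_i(\p))$ for every $i$. So $\Phi_\p(M(\p))\simeq0$. The first condition holds since $M\in\sI_C^\perp$.
\end{proof}

\begin{Remark}
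For $C=A$ and a module $M$, the bound $(\natural)$ also follows from the theorem that the cycles of an acyclic complex of injective modules are cotorsion; see \cite{BCE}.
\end{Remark}

\section{Arbitrary change of rings}\label{sec:arbitrary}

Let $A\to B$ be a homomorphism of rings, and let $C'$ be a semi-dualizing $B$--complex. For $\q\in\Spec B$, write $W'_\q=\RHom_B(C',E_B(B/\q))$.

\begin{Definition}\label{def:match}
Let $\q\in\Spec B$ lie over $\p\in\Spec A$. Let $R$ and $S$ be the completions of the local rings $A_\p$ and $B_\q$. Let $D^R$ and $D^S$ be their dualizing complexes, normalized so that $\RG_\p D^R\simeq E_A(A/\p)$ and $\RG_\q D^S\simeq E_B(B/\q)$. Put
\[ \Omega_\q=S\Lt_R\RHom_A(C,D^R),\qquad\Omega'_\q=\RHom_B(C',D^S). \]
We say that $C$ and $C'$ are \emph{matched at $\q$} if there is an integer $d(\q)$ with
\[ \Omega_\q\simeq\Sigma^{-d(\q)}\Omega'_\q\quad\text{in }\sD(S). \]
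We also put $e(\q)=\dim(B/\q\otimes_Ak(\p))$, the dimension of the closure of $\q$ in its fibre.
\end{Definition}

\begin{Example}\label{exa:flat}
For $C=A$ and $C'=B$, the condition says that $S\Lt_RD^R$ is dualizing. This characterizes the quasi-Gorenstein local homomorphisms $A_\p\to B_\q$; see \cite[Section 7]{AF}.

Suppose in addition that $B$ is flat over $A$, and let $l$ be the residue field of $S$. Then $\RHom_S(S/\p S,\Omega_\q)\simeq S/\p S$, so
\[ \RHom_S(l,\Omega_\q)\simeq\RHom_{S/\p S}(l,S/\p S). \]
A complex in $\Df(S)$ is isomorphic to $\Sigma^{-d}D^S$ exactly when $\RHom_S(l,-)$ sends it to $\Sigma^{-d}l$. So $A$ and $B$ are matched at $\q$ if and only if $B_\q/\p B_\q$ is Gorenstein, and then $d(\q)=\dim B_\q/\p B_\q$.
\end{Example}

\begin{Lemma}\label{lem:replace}
Let $\q$ lie over $\p$, and let $N$ belong to the thick subcategory of $\sD(B)$ generated by the complexes $M(\q)$ with $M\in\sD(B)$. Then
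\[ \RHom_A(W_\p,N)\simeq\RHom_B(\Omega_\q,N)\quad\text{and}\quad\Phi^A_{W_\p}(N)\simeq\Phi^B_{\Omega_\q}(N). \]
\end{Lemma}

\begin{proof}
By adjointness, both formulae hold with $B\Lt_AW_\p$ in place of $\Omega_\q$. Since $W_\p\simeq\RG_\p\RHom_A(C,D^R)$ is $\p$--torsion, there is a morphism
\[ f\colon B\Lt_AW_\p\longrightarrow S\Lt_AW_\p\simeq S\Lt_RW_\p\simeq\RG_{\p S}\Omega_\q\longrightarrow\Omega_\q. \]
Both arrows become isomorphisms after tensoring with $K(\q)\otimes_BB_\q$. For the first arrow this is because $K(\q)\otimes_BB_\q\simeq K(\q)\otimes_BS$, and for the second because $\p B\subseteq\q$.

Let $N=M(\q)$. By self-duality of $K(\q)$, the functor $\RHom_B(-,N)$ is a shift of $\RHom_B(K(\q)\otimes_B(-)_\q,M)$. So $\RHom_B(f,N)$ is an isomorphism. Also, $\RHom_B(\Omega_\q,N)$ is the tensor product of $K(\q)$ with a $\q$--local complex, so $f\Lt_B\RHom_B(\Omega_\q,N)$ is an isomorphism. These two conclusions pass to the thick subcategory. Together they identify the two evaluation morphisms.
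\end{proof}

Apply the lemma both to $A\to B$ and to the identity of $B$. If $C$ and $C'$ are matched at $\q$, we obtain
\begin{equation}\tag{M}
\begin{aligned}
\RHom_A(W_\p,M(\q))&\simeq\Sigma^{d(\q)}\RHom_B(W'_\q,M(\q)),\\
\Phi^A_{W_\p}(M(\q))&\simeq\Phi^B_{W'_\q}(M(\q)).
\end{aligned}
\end{equation}

\begin{Theorem}\label{thm:bounds}
Suppose that $C$ and $C'$ are matched at every prime of $B$. Let $a,b$ be integers with $a\leqslant d(\q)$ and $d(\q)+e(\q)\leqslant b$ for all $\q$. Then for every $M\in\sD(B)$,
\begin{align*}
\rGid CA M+a&\leqslant\rGid{C'}B M\leqslant\rGid CA M+b,\\
\rGfd CA M+a&\leqslant\rGfd{C'}B M\leqslant\rGfd CA M+b.
\end{align*}
\end{Theorem}

\begin{proof}
The second line is the first one for $M^+$. Fix $\p\in\Spec A$, write $\q\mid\p$ when $\q$ lies over $\p$, and put $T=\RHom_A(W_\p,M)\in\sD(B)$. Note that each $e(\q)$ is finite.

\medskip\noindent
\textsc{Step} 1: Let $Y\in\sD(B)$ be either $T$, or of the form $K(\p)\otimes_AY'$ with $Y'$ a $\p$--local $B$--complex. We show that $Y(\q)\simeq0$ unless $\q\mid\p$.

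If some $x\in\q\cap A$ is outside $\p$, then $x$ acts both invertibly and as zero on $\HH(Y(\q))$. If some $x\in\p$ is outside $\q$, then $x$ acts invertibly on $M(\q)$ and on $Y'(\q)$. In that case $T(\q)\simeq\RHom_A((W_\p)_x,M(\q))$ and $K(\p)\otimes_AY'(\q)$ both vanish.

Now apply Lemma \ref{lem:width} over $B$, using induction on $e(\q)$ in part (2). It gives
\begin{equation}\tag{$*$}
\inf Y\geqslant\inf_{\q\mid\p}w_\q(Y),\qquad w_\q(Y)\geqslant\inf Y-e(\q)\ \text{ for }\q\mid\p.
\end{equation}

\noindent
\textsc{Step} 2: Put $t(\p)=-\inf T$ and $t'(\q)=-\inf\RHom_B(W'_\q,M)$. For $\q\mid\p$ we have $T(\q)\simeq\RHom_A(W_\p,M(\q))$. So (M) and (W$'$) give $w_\q(T)=d(\q)-t'(\q)$. By $(*)$,
\[ t(\p)\leqslant\sup_{\q\mid\p}\big(t'(\q)-d(\q)\big),\qquad t'(\q)\leqslant t(\p)+d(\q)+e(\q). \]
Letting $\p$ vary, we get
\[ \sup t+a\leqslant\sup t'\leqslant\sup t+b. \]
If these suprema are $\infty$, then so are both dimensions, by Theorem \ref{thm:local}. So assume that each $T$ is right-bounded. By the same theorem, it remains to prove
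\begin{equation}\tag{$**$}
\Phi^A_{W_\p}(M(\p))\simeq0\iff\Phi^B_{W'_\q}(M(\q))\simeq0\ \text{ for all }\q\mid\p.
\end{equation}

\noindent
\textsc{Step} 3: Put $T'=\RHom_A(W_\p,M(\p))\simeq K(\p)\otimes_AT$, and let $\q\mid\p$. We show that the natural morphism
\[ \theta\colon W_\p\Lt_A\big(T'(\q)\big)\longrightarrow\big(W_\p\Lt_AT'\big)(\q) \]
is an isomorphism. Its source and target are $\p$--torsion, so we may replace $W_\p$ by $K(\p)\otimes_AW_\p$. The latter has homology of finite length over $A_\p$. It is therefore isomorphic to a right-bounded complex $F$ of finitely generated free $A_\p$--modules.

For the bounded subcomplex $F_{\leqslant m}$, the morphism is an isomorphism because $T'$ is $\p$--local. For the quotient $F_{>m}$, apply $(*)$ to $T'$ and to $F_{>m}\otimes_AT'$. It shows that the source and the target both have infimum greater than $m+\inf T'-e(\q)$. Since $m$ is arbitrary, the cone of $\theta$ is zero.

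\medskip\noindent
\textsc{Step} 4: Put $Y=\Phi^A_{W_\p}(M(\p))$. This is a $B$--complex of the second type in Step 1. By $(*)$, it vanishes if and only if $Y(\q)\simeq0$ for all $\q\mid\p$. For such $\q$,
\begin{align*}
Y(\q)&\stackrel{\rm(a)}{\simeq}\Phi^A_{W_\p}\big(M(\p)(\q)\big)\\
&\stackrel{\rm(b)}{\simeq}K(\p)\otimes_A\Phi^A_{W_\p}(M(\q))\\
&\stackrel{\rm(c)}{\simeq}K(\p)\otimes_A\Phi^B_{W'_\q}(M(\q)).
\end{align*}
Here (a) is Step 3, (b) holds because $M(\p)(\q)\simeq K(\p)\otimes_AM(\q)$, and (c) is (M). Finally, $\Phi^B_{W'_\q}(M(\q))$ is $\p$--torsion, so it vanishes exactly when $Y(\q)$ does. This proves $(**)$.
\end{proof}

We can now answer the question from the introduction. The Poincar\'e series argument at the end of the proof is the familiar one for mutually reflexive semi-dualizing complexes; compare \cite{ATY}.

\begin{Theorem}\label{thm:classification}
If $A$ and $B$ have finite Krull dimension, then the following conditions are equivalent:
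\begin{enumerate}
\item $C$ and $C'$ are matched at every prime of $B$.
\item For every $M\in\sD(B)$, each of the three $C$--Gorenstein dimensions over $A$ is finite exactly when the corresponding $C'$--Gorenstein dimension over $B$ is finite.
\item For all $B$--modules $M$: $\ \rGid CA M<\infty\iff\rGid{C'}B M<\infty$.
\item For all $B$--modules $M$: $\ \rGpd CA M<\infty\iff\rGpd{C'}B M<\infty$.
\item For all $B$--modules $M$: $\ \rGfd CA M<\infty\iff\rGfd{C'}B M<\infty$.
\end{enumerate}
The implications $(3)\Rightarrow(5)\Rightarrow(1)$ hold without the assumption on Krull dimensions.
\end{Theorem}

\begin{proof}
$(1)\Rightarrow(2)$: The complex $D^R$ has an injective resolution concentrated in degrees $0,\ldots,\dim R$. By Nakayama's lemma, $\inf\Omega_\q=\inf\RHom_A(C,D^R)$, and this number lies between $-\sup C$ and $\dim A-\inf C$. The numbers $\inf\Omega'_\q$ are bounded in the same way. So $d(\q)=\inf\Omega'_\q-\inf\Omega_\q$ is bounded, and $e(\q)\leqslant\dim B$. Now apply Theorem \ref{thm:bounds} and Proposition \ref{prp:fdpd}.

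Clearly (2) implies (3) and (4). Proposition \ref{prp:fdpd} gives $(4)\Rightarrow(5)$, and passing to $M^+$ gives $(3)\Rightarrow(5)$.

$(5)\Rightarrow(1)$: Fix $\q$ over $\p$, and write $\Omega=\Omega_\q$ and $\Omega'=\Omega'_\q$. Let $l$ be the residue field of $S$, and $E$ its injective hull. Let $\mathsf F\subseteq\sD(S)$ consist of the complexes whose total homology has finite length. It is the thick subcategory generated by $l$.

\medskip\noindent
\textsc{Step} 1: We show that $\rGid CA N$ and $\rGid{C'}B N$ are simultaneously finite for $N\in\mathsf F$.

Projective $B$--modules have finite $C'$--Gorenstein flat dimension by Lemma \ref{lem:reflexive}. By (5), they also have finite $C$--Gorenstein flat dimension over $A$. A homologically bounded $B$--complex lies in a triangle with a bounded complex of projective modules and a shifted module. So the equivalence in (5) extends to all homologically bounded $B$--complexes, and in particular to $N^\vee=\Hom_S(N,E)$.

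Both $S^+$ and $E$ are injective cogenerators, so each is a summand of a product of copies of the other. The same is then true of $(N^\vee)^+\cong\Hom_S(N^\vee,S^+)$ and $N\simeq\Hom_S(N^\vee,E)$. As $\GI_C$ is closed under products and summands, $\rGfd CA N^\vee=\rGid CA N$. The same holds over $B$, and the claim follows.

\medskip\noindent
\textsc{Step} 2: For $U\in\sD(S)$, let $\sB(U)$ consist of those $N\in\mathsf F$ for which $\RHom_S(U,N)$ is right-bounded and $\Phi_U^S(N)\simeq0$. We show that $\sB(\Omega)=\sB(\Omega')$.

Let $N\in\mathsf F$. For a prime $\p'\neq\p$ of $A$, both $N(\p')$ and $\RHom_A(W_{\p'},N)$ vanish. It suffices to check this for $N=l$, where it follows by considering an element which lies in just one of $\p$ and $\p'$. Moreover, $N(\p)\simeq K(\p)\otimes_AN$, and $\Phi^A_{W_\p}(N)$ is $\p$--torsion. So by Theorem \ref{thm:local}, $\rGid CA N<\infty$ if and only if $\RHom_A(W_\p,N)$ is right-bounded and $\Phi^A_{W_\p}(N)\simeq0$.

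Lemma \ref{lem:replace} for the homomorphism $A\to S$ applies to $N$, because $l$ is a summand of $l(\q S)$. It turns the last condition into $N\in\sB(\Omega)$. The same argument for $B\to S$ shows that $\rGid{C'}B N<\infty$ if and only if $N\in\sB(\Omega')$. Now use Step 1.

\medskip\noindent
\textsc{Step} 3: We show that $\Omega$ is semi-dualizing over $S$. Let $K=K(\q S)$. If an $S$--complex $V$ has finitely generated homology modules, then Nakayama's lemma gives
\begin{equation}\tag{$\flat$}
\HH_i(V)\neq0\ \Longrightarrow\ \HH_i(K\otimes_SV)\neq0.
\end{equation}
For $U\in\Df(S)$, Hom evaluation identifies $U\Lt_S\RHom_S(U,E)\to E$ with the Matlis dual of the homothety $S\to\RHom_S(U,U)$. So by $(\flat)$, such a $U$ is semi-dualizing if and only if $K\otimes_SE\in\sB(U)$.

The complex $\Omega'$ is semi-dualizing, since it is the Grothendieck dual of the semi-dualizing $S$--complex $S\otimes_BC'$; see \cite[(2.12)]{Ch}. Hence $K\otimes_SE\in\sB(\Omega')=\sB(\Omega)$. In particular, the Matlis dual of $K\otimes_S\Omega$ is right-bounded. As $\Omega$ is right-bounded with finitely generated homology modules, $(\flat)$ gives $\Omega\in\Df(S)$. So $\Omega$ is semi-dualizing.

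\medskip\noindent
\textsc{Step} 4: Since $\Omega'$ is semi-dualizing, $K\otimes_S\Omega'\in\sB(\Omega')=\sB(\Omega)$. By $(\flat)$, the complex $G=\RHom_S(\Omega,\Omega')$ is in $\Df(S)$, and $\Omega\Lt_SG\simeq\Omega'$. By Step 3 the situation is symmetric, so $\Omega'\Lt_SG'\simeq\Omega$ for some $G'\in\Df(S)$.

The Poincar\'e series $P_V=\sum_i\dim_l\HH_i(l\Lt_SV)\,t^i$ of a non-zero $V\in\Df(S)$ is a non-zero Laurent series with non-negative coefficients. It is multiplicative on derived tensor products. Hence $P_GP_{G'}=1$, which forces $P_G=t^d$ for some $d$. So $G\simeq\Sigma^dS$ and $\Omega\simeq\Sigma^{-d}\Omega'$.
\end{proof}

Together with Example \ref{exa:flat}, the last two theorems settle the case of flat homomorphisms and the usual Gorenstein dimensions.

\begin{Corollary}\label{cor:flat}
Let $A\to B$ be flat, with fibres of dimension at most $e<\infty$. If all fibres are Gorenstein, then for every $M\in\sD(B)$,
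\begin{align*}
\Gid_AM&\leqslant\Gid_BM\leqslant\Gid_AM+e,\\
\Gfd_AM&\leqslant\Gfd_BM\leqslant\Gfd_AM+e.
\end{align*}
If some fibre is not Gorenstein, then there is a $B$--module $M$ for which exactly one of $\Gfd_AM$ and $\Gfd_BM$ is finite, and likewise for $\Gid$.
\end{Corollary}

\begin{proof}
If the fibres are Gorenstein, then $d(\q)$ is the height of $\q$ in its fibre. So Theorem \ref{thm:bounds} applies with $a=0$ and $b=e$. The last claim is the final assertion of Theorem \ref{thm:classification}.
\end{proof}

\begin{Remark}
Let $A$ be local. By the corollary, the same $\widehat A$--modules have finite Gorenstein injective dimension over $A$ and over $\widehat A$ if and only if the formal fibres of $A$ are Gorenstein. This fails for some local rings \cite{FR}. In contrast, $\Gid_AM=\Gid_{\widehat A}\RHom_A(\widehat A,M)$ for every $A$--module $M$, by \cite[Theorem A]{CSW}.
\end{Remark}

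\begin{thebibliography}{99}

\bibitem{ATY} T.~Araya, R.~Takahashi and Y.~Yoshino, \emph{Homological invariants associated to semi-dualizing bimodules}, J. Math. Kyoto Univ. 45 (2005).

\bibitem{Aung} P.~P.~Aung, \emph{Gorenstein dimensions over some rings of the form $R\oplus C$}, arXiv:1408.1123.

\bibitem{AR} M.~Auslander and I.~Reiten, \emph{Applications of contravariantly finite subcategories}, Adv. Math. 86 (1991).

\bibitem{AF} L.~L.~Avramov and H.-B.~Foxby, \emph{Ring homomorphisms and finite Gorenstein dimension}, Proc. London Math. Soc. 75 (1997).

\bibitem{BCE} S.~Bazzoni, M.~Cort\'es-Izurdiaga and S.~Estrada, \emph{Periodic modules and acyclic complexes}, Algebr. Represent. Theory 23 (2020).

\bibitem{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem{BM} D.~Bennis and N.~Mahdou, \emph{First, second, and third change of rings theorems for Gorenstein homological dimensions}, arXiv:0812.2228.

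\bibitem{Ch} L.~W.~Christensen, \emph{Semi-dualizing complexes and their Auslander categories}, Trans. Amer. Math. Soc. 353 (2001).

\bibitem{Book} L.~W.~Christensen, H.-B.~Foxby and H.~Holm, \emph{Derived Category Methods in Commutative Algebra}, Springer, 2024.

\bibitem{CFH} L.~W.~Christensen, A.~Frankild and H.~Holm, \emph{On Gorenstein projective, injective and flat dimensions: a functorial description with applications}, J. Algebra 302 (2006).

\bibitem{CSW} L.~W.~Christensen and S.~Sather-Wagstaff, \emph{Transfer of Gorenstein dimensions along ring homomorphisms}, arXiv:0807.0706.

\bibitem{EJ} E.~E.~Enochs and O.~M.~G.~Jenda, \emph{Relative Homological Algebra}, de Gruyter, 2000.

\bibitem{ET1} M.~A.~Esmkhani and M.~Tousi, \emph{Gorenstein homological dimensions and Auslander categories}, J. Algebra 308 (2007).

\bibitem{ET2} M.~A.~Esmkhani and M.~Tousi, \emph{Gorenstein injective modules and Auslander categories}, Arch. Math. 89 (2007).

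\bibitem{FR} D.~Ferrand and M.~Raynaud, \emph{Fibres formelles d'un anneau local noeth\'erien}, Ann. Sci. \'Ecole Norm. Sup. 3 (1970).

\bibitem{FI} H.-B.~Foxby and S.~Iyengar, \emph{Depth and amplitude for unbounded complexes}, Contemp. Math. 331 (2003).

\bibitem{Golod} E.~S.~Golod, \emph{$G$-dimension and generalized perfect ideals}, Trudy Mat. Inst. Steklov. 165 (1984).

\bibitem{Holm} H.~Holm, \emph{Gorenstein homological dimensions}, J. Pure Appl. Algebra 189 (2004).

\bibitem{HJ} H.~Holm and P.~J\o rgensen, \emph{Semi-dualizing modules and related Gorenstein homological dimensions}, arXiv:math/0405526.

\bibitem{HYZ} J.~Hu, X.~Yang and R.~Zhu, \emph{G-dimensions for DG-modules over commutative DG-rings}, arXiv:2304.00527.

\bibitem{HLZ} Y.~Hua, S.-J.~Li and C.~Zhang, \emph{$\mathcal{PGF}=\mathcal{GP}$ for algebras finite over commutative Noetherian rings}, arXiv:2611.28900.

\bibitem{Jensen} C.~U.~Jensen, \emph{On the vanishing of $\varprojlim^{(i)}$}, J. Algebra 15 (1970).

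\bibitem{Jor} P.~J\o rgensen, \emph{Recognizing dualizing complexes}, Fund. Math. 176 (2003).

\bibitem{LR} J.~Liu and W.~Ren, \emph{Ascent and descent of Gorenstein homological properties}, arXiv:2309.02372.

\bibitem{RG} M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971).

\bibitem{Ren} W.~Ren, \emph{Gorenstein projective and injective dimensions over Frobenius extensions}, arXiv:1801.07305.

\bibitem{SSW} S.~Sather-Wagstaff, T.~Sharif and D.~White, \emph{Stability of Gorenstein categories}, J. London Math. Soc. 77 (2008).

\bibitem{Yek} A.~Yekutieli, \emph{Derived Categories}, Cambridge University Press, 2020.

\bibitem{Zhao} Z.~Zhao, \emph{Gorenstein homological invariant properties under Frobenius extensions}, arXiv:1712.09111.

\end{thebibliography}

\end{document}
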